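\documentclass[12pt,reqno]{amsart}
\usepackage[text={430pt,660pt},centering]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\numberwithin{equation}{section}

\title[Enstrophy growth with critical dissipation]{Exponential enstrophy growth for scalar conservation laws with critical dissipation}
\author{Claude}
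\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest enstrophy which the Burgers equation with critical dissipation $\nu(-\Delta)^{1/2}$ produces from data of unit enstrophy is $\exp((\pi/8+o(1))/\nu)$. For every smooth datum and every uniformly convex flux, we compute the exponential growth rate of the Sobolev norms, at all but countably many times, from the shocks of the inviscid solution. In particular, the exponential in the gradient bound of Kiselev, Nazarov, and Shterenberg (2008) is necessary. For dissipation of order $\alpha$ slightly below one, we locate the threshold between global regularity and blow-up at $\nu\approx\pi(1-\alpha)/8$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fractional Burgers equation
\begin{equation}\label{eq:burgers}
\begin{cases}
\p_t u^\nu+u^\nu\p_xu^\nu+\nu\Lambda^\alpha u^\nu=0, & t>0,\ x\in\T,\\
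u^\nu(0,x)=u_0(x), & x\in\T,
\end{cases}
\end{equation}
on $\T=\R/\Z$, with $\Lambda=(-\Delta)^{1/2}$, viscosity $\nu>0$, order $\alpha\in(1/2,2]$, and mean-free data. Solutions stay smooth if $\alpha\ge1$ and may form shocks if $\alpha<1$; see \cite{KNS,ADV,DDL}.

We ask how large the enstrophy $\E(t):=\|\p_xu^\nu(t,\cdot)\|_{L^2}^2$ can become. Set
\begin{equation}
\M(\alpha,\nu):=\sup\big\{\E(t):\ \E(0)\le1,\ t\text{ in the lifespan of }u^\nu\big\}.
\end{equation}
Blow-up of any such solution makes $\M$ infinite. The normalization costs nothing: by rescaling time and amplitude, the supremum under the constraint $\E(0)\le\E_0$ is $\E_0\,\M(\alpha,\nu\E_0^{-1/2})$.

For $\alpha=2$, this problem was posed by Ayala and Protas \cite{AP}, following work of Lu and Doering \cite{LD}, as a model for extreme growth in the Navier--Stokes equations; see \cite{Protas} for a survey. The answer is $\M(2,\nu)\sim\nu^{-1}$, with the lower bound due to Pelinovsky \cite{Pel} and the upper bound to Albritton and De Nitti \cite{AD}. Yun and Protas \cite{YP} turned to \eqref{eq:burgers} to see how extreme growth changes when global regularity is lost. They found that the exponent in the \emph{instantaneous} bound on $\mathrm d\E/\mathrm dt$, which their computations show to be sharp, varies smoothly across $\alpha=1$. The transition must therefore be sought in the \emph{finite-time} quantity $\M$.

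For $1<\alpha<2$ and smooth data, Boritchev \cite{Bor} proved matching upper and lower bounds on time-averaged Sobolev norms. Shocks then have width $\nu^{1/(\alpha-1)}$, and the enstrophy is of order $\nu^{-1/(\alpha-1)}$. As he points out, the dimensional argument behind these exponents breaks down at $\alpha=1$. There the equation has no intrinsic length and, by \cite{BFW}, no viscous shock profile of the usual kind. What is known in the critical case is the bound
\begin{equation}\label{eq:KNS}
\|\p_xu^\nu(t,\cdot)\|_{L^\infty}\le\|\p_xu_0\|_{L^\infty}\exp\big(C\|u_0\|_{L^\infty}/\nu\big)
\end{equation}
of Kiselev, Nazarov, and Shterenberg \cite[Section 3]{KNS}, together with smoothing estimates whose dependence on $\|u_0\|_{L^\infty}/\nu$ is not explicit; see \cite[Section 2]{AB}. To our knowledge, neither the sharpness of \eqref{eq:KNS} nor the width of a critical shock has been determined. We settle both questions and compute the growth rate of $\M$ at and near $\alpha=1$.

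The constants below come from an unbounded steady state of the critical equation,
\begin{equation}\label{eq:steady}
u(x)=-\frac{2\nu}{\pi}\arsinh\frac{x}{\ell},\qquad \ell>0.
\end{equation}
Its drop across $(-x,x)$ is about $(4\nu/\pi)\log(x/\ell)$. To carry a jump $J$ over a distance of order one, it needs a core of width $\ell\approx e^{-\pi J/(4\nu)}$. Data of unit enstrophy have oscillation at most $1/2$, which suggests the rate $\pi/8$.

\begin{theorem}[Upper bound for the critical Burgers equation]\label{th:upper}
Let $\alpha=1$, $\nu>0$, and $u_0\in H^1(\T)$. Then
\begin{equation}\label{eq:upper}
\|\p_xu^\nu(t,\cdot)\|_{L^\infty}\le\frac{15}{t}\exp\Big(\frac{\pi\osc u_0}{4\nu}\Big)\qquad\text{for all }t>0.
\end{equation}
Moreover, $\M(1,\nu)\le C_0(1+\nu^{-1})e^{\pi/(8\nu)}$ with an absolute constant $C_0$.
\end{theorem}

Exponential growth requires no special choice of datum: it accompanies the shocks of every smooth one.

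\begin{theorem}[Exact growth rate for the critical Burgers equation]\label{th:rate}
Let $\alpha=1$ and $u_0\in C^\infty(\T)$. Let $J(t)\ge0$ be the size of the largest jump at time $t$ of the entropy solution of the inviscid problem. For all but countably many $t>0$,
\begin{equation}
\lim_{\nu\to0^+}\nu\log\big(1+\E(t)\big)=\frac{\pi}{4}J(t).
\end{equation}
\end{theorem}

The passage from algebraic growth to blow-up takes place in the window $|\alpha-1|=O(\nu)$. There, $\M$ behaves on the logarithmic scale like $(1+\frac{\pi(\alpha-1)}{8\nu})^{1/(\alpha-1)}$.

\begin{theorem}[Maximal enstrophy across the critical exponent]\label{th:transition}
Let $\alpha=\alpha(\nu)$ satisfy $(\alpha-1)/\nu\to\beta\in\R$ as $\nu\to0^+$.
\begin{enumerate}
\item[(i)] If $\beta>-8/\pi$, then, for small $\nu$, all solutions with $\E(0)\le1$ are global, and
\begin{equation}\label{eq:transition}
\lim_{\nu\to0^+}\nu\log\M(\alpha,\nu)=\frac1\beta\log\Big(1+\frac{\pi\beta}{8}\Big).
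\end{equation}
For $\beta=0$, the right-hand side means $\pi/8$. In particular, $\nu\log\M(1,\nu)\to\pi/8$.
\item[(ii)] If $\beta<-8/\pi$, then there is $u_0\in C^\infty(\T)$ with $\E(0)\le1$ whose solution blows up in finite time for all small $\nu$.
\end{enumerate}
\end{theorem}

Thus, if $\nu=c(1-\alpha)$ and $\alpha<1$ is close to $1$, unit enstrophy guarantees global regularity for $c>\pi/8$ and fails to do so for $c<\pi/8$. The closest earlier results are those of Dabkowski, Kiselev, Silvestre, and Vicol \cite{DKSV}, who identified the nearly critical kernels for which \emph{all} smooth solutions are global, and of Coti Zelati and Vicol \cite{CZV}, who showed for the surface quasi-geostrophic equation that the admissible size of the data diverges as $\alpha\to1^-$.

Finally, we treat general smooth fluxes $f:\R\to\R^n$ in
\begin{equation}\label{eq:scl}
\p_tu^\nu+\dv f(u^\nu)+\nu\Lambda^\alpha u^\nu=0,\qquad t>0,\ x\in\T^n.
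\end{equation}
Suppose that $n=1$ and $f''>0$. Given a shock with left and right states $u_->u_+$, let $m(v)\ge0$, for $v\in[u_+,u_-]$, be the height of the Rankine--Hugoniot chord above the graph of $f$. Let $m_*=m(v_*)$ be its maximum. For $h\in[0,m_*]$, let $a_+(h)\le v_*\le a_-(h)$ be the solutions of $m=h$. Define
\begin{equation}
\Sigma(h):=\int_0^h\frac{\pi\dd h'}{a_-(h')-a_+(h')},\qquad S:=\Sigma(m_*),
\end{equation}
and $V_\pm(s):=a_\pm(\Sigma^{-1}(\min\{s,S\}))$. Since $a_-(h)-a_+(h)\gtrsim\sqrt{m_*-h}$, we have $S\lesssim u_--u_+$. We write $S(t)$ for the largest value of $S$ among the shocks of the entropy solution at time $t$, with $S(t)=0$ if there are none.

\begin{theorem}[Conservation laws with general flux]\label{th:general}
Let $\alpha=1$, and let $u^\nu$ solve \eqref{eq:scl} with datum $u_0\in C^\infty(\T^n)$.
\begin{enumerate}
\item[(i)] If $L>0$ is a Lipschitz constant for $f'$ on the range of $u_0$, then
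\[
\|\nabla u^\nu(t,\cdot)\|_{L^\infty}\le\frac{15}{Lt}\exp\Big(\frac{\pi L\osc u_0}{4\nu}\Big)\qquad\text{for all }t>0.
\]
\item[(ii)] Let $n=1$ and $f''>0$. For all but countably many $t>0$ and every integer $k\ge1$,
\begin{equation}\label{eq:sobolev}
\lim_{\nu\to0^+}\nu\log\big(1+\|\p_x^ku^\nu(t,\cdot)\|_{L^2}^2\big)=(2k-1)S(t).
\end{equation}
At these times, each shock location $x_0$ is the limit of points $z_\nu$ such that
\begin{equation}\label{eq:profile}
\lim_{\nu\to0^+}u^\nu(t,z_\nu\pm e^{-s/\nu})=V_\pm(s)\qquad\text{for all }s>0.
\end{equation}
\end{enumerate}
\end{theorem}

For the Burgers flux and a jump of size $J$, we have $a_--a_+=\sqrt{J^2-8h}$. This gives $S=\pi J/4$ and $V_\pm(s)=v_*\mp(J/2-2s/\pi)_+$, in agreement with \eqref{eq:steady}. Hence Theorem~\ref{th:rate} is a special case of Theorem~\ref{th:general}.

\section{Proofs}

We use the following facts from \cite[Theorems 1.1--1.3]{KNS}. For $\alpha>1/2$ and $u_0\in H^1(\T)$, problem \eqref{eq:burgers} has a unique solution in $C([0,T];H^1)$, smooth for $t>0$, with $T$ depending only on $\alpha$, $\nu$, and $\|u_0\|_{H^1}$. It is global if $\alpha\ge1$. By the usual energy estimates, smooth solutions of \eqref{eq:scl} persist while their gradient is bounded. Their range does not expand, and their total variation does not increase. In one dimension, the Fourier coefficients obey $|\hat u(j)|\lesssim\|\p_xu\|_{L^1}/|j|$, and splitting into low and high frequencies gives
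\begin{equation}\label{eq:nash}
\|\Lambda^pu\|_{L^2}\le C(p,\|\p_xu\|_{L^1})\,\|\Lambda^qu\|_{L^2}^{\frac{2p-1}{2q-1}},\qquad1\le p<q.
\end{equation}

The upper bounds rely on the moduli of continuity of Kiselev, Nazarov, and Volberg \cite{KNV}, including the time-dependent version of \cite{Kis}. We obtain the optimal constant by building the modulus from \eqref{eq:steady}. For the lower bounds, we first show that the dissipative flux inside a shock is close to $m(u^\nu)$. In the variable $s=\nu\log(1/|x-z_\nu|)$, this nonlocal relation becomes an ordinary differential equation, whose solution is $V_\pm$.

The first lemma is the basic computation of \cite{KNV,KNS}, written with exact constants. We interpret $\Lambda^\alpha$ as a principal value also at infinity, so that it annihilates linear functions.

\begin{lemma}[Contact estimate]\label{lem:contact}
Let $u$ be a smooth solution of \eqref{eq:scl} with $\alpha<2$, viewed as a periodic function on $\R^n$, and let $f'$ be $1$-Lipschitz on its range. Let $W:\R\to\R$ be odd, smooth and nondecreasing on $(0,\infty)$, and equal to a linear function plus $O(1+|x|^\theta)$ for some $\theta<\alpha$. Suppose that, at some time,
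\begin{equation}\label{eq:modulus}
u(y)-u(z)\le2W(|y-z|/2)\qquad\text{for all }y\ne z,
\end{equation}
with equality at a pair $(y^*,z^*)$, $|y^*-z^*|=2x>0$. Then, at that time,
\[
\p_t\big(u(y^*)-u(z^*)\big)\le2\big(WW'-\nu\Lambda^\alpha W\big)(x).
\]
\end{lemma}

\begin{proof}
Choose coordinates with $y^*=xe_1=-z^*$. Equality in \eqref{eq:modulus} forces $\nabla u(y^*)=\nabla u(z^*)=W'(x)e_1$, so the transport terms contribute at most $2W(x)W'(x)$. Let $\bar y$ be the reflection of $y$ across $\{y_1=0\}$. The function $g(y):=2W(y_1)-u(y)+u(\bar y)$ is odd in $y_1$, nonnegative for $y_1>0$, and zero at $y^*$. Therefore
\[
\Lambda^\alpha g(y^*)=-c_{n,\alpha}\int_{y_1>0}g(y)\Big(\frac1{|y-y^*|^{n+\alpha}}-\frac1{|\bar y-y^*|^{n+\alpha}}\Big)\dd y\le0.
\]
This says that $\Lambda^\alpha u(y^*)-\Lambda^\alpha u(z^*)\ge2\Lambda^\alpha W(x)$.
\end{proof}

\begin{lemma}[Smoothing estimate]\label{lem:smoothing}
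Let $u\in C([0,T]\times\T^n)$ solve \eqref{eq:scl} with $\alpha=1$ and be smooth for $t>0$. Let $f'$ be $L$-Lipschitz on its range. Suppose that, for some $J,K\ge0$,
\begin{equation}\label{eq:JK}
|u(t,y)-u(t,z)|\le J+K|y-z|\qquad\text{for all }t\in[0,T],\ y,z\in\R^n.
\end{equation}
Set $R:=2+\pi LJ/(4\nu)$. If $LKRT\le1$, then
\[
\|\nabla u(T,\cdot)\|_{L^\infty}\le K+\frac{15}{LT}\exp\Big(\frac{\pi LJ}{4\nu}\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The steady state}. We claim that
\begin{equation}\label{eq:arsinh}
\Lambda\arsinh x=\frac2\pi\,\frac{\arsinh x}{\sqrt{1+x^2}}.
\end{equation}
The even map $\zeta\mapsto i\cosh\zeta$ sends the strip $|\operatorname{Im}\zeta|<\pi/2$ onto the upper half-plane and identifies only $\zeta$ and $-\zeta$. Hence $G(i\cosh\zeta):=\zeta^2$ defines a holomorphic function of $x+iy$, smooth up to the real axis, where $G(x)=(\arsinh x-i\pi/2)^2$. The harmonic function $-\pi^{-1}\operatorname{Im}G$ grows logarithmically, so it is the Poisson extension of its trace $\arsinh x$. Thus $\pi\Lambda\arsinh=\p_y\operatorname{Im}G=\p_x\operatorname{Re}G$ on the real axis, which is \eqref{eq:arsinh}.

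\textbf{Step 2.} \emph{The barrier}. Replacing $u$ by $Lu$ and $f$ by $Lf(\cdot/L)$, we may assume $L=1$. Put
\[
\kappa:=2\nu/\pi,\qquad\lambda:=\kappa(1-1/R),\qquad\gamma:=\kappa e^{-R}/2,
\]
so that $\lambda\ge\kappa/2$ and $\lambda R\ge J/2$. For $\delta>0$, define
\[
W(t,x):=\lambda q+Kx+\delta\sgn x,\qquad q:=\arsinh\frac{x}{\gamma t}.
\]
We show that \eqref{eq:modulus} holds strictly on $(0,T]$. By uniform continuity, there is $\eta>0$ such that it holds strictly whenever $|y-z|\le\eta$. By \eqref{eq:JK}, it holds strictly whenever $q\ge R$ at $x=|y-z|/2$. For small $t$, these two cases cover all pairs. If the strict inequality ever fails, periodicity and compactness therefore give a first time $t>0$ and a pair at distance $2x>0$ with equality and $q\le R$. Lemma~\ref{lem:contact} then implies
\begin{equation}\label{eq:contra}
\p_tW-W\p_xW+\nu\Lambda W\le0\qquad\text{at }(t,x).
\end{equation}

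\textbf{Step 3.} \emph{Contradiction}. Let $\varrho:=\sqrt{x^2+\gamma^2t^2}=\gamma t\cosh q$. From \eqref{eq:arsinh} and $\Lambda\sgn x=2/(\pi x)$, we get
\[
\p_tW=-\frac{\lambda x}{t\varrho},\qquad\p_xW=\frac\lambda\varrho+K,\qquad\nu\Lambda W\ge\frac{\kappa(\lambda q+\delta)}{\varrho}.
\]
Since $q\le R$ and $Kt\le1/R\le1/2$, we have
\[
x=\gamma t\sinh q\le\frac{\kappa tq}{4R},\qquad K\varrho\le\frac\kappa{2R}\le\frac\lambda2.
\]
Consequently,
\begin{align*}
\varrho\,(\p_tW-W\p_xW+\nu\Lambda W)&\ge(\lambda q+\delta)(\kappa-\lambda-K\varrho)-\frac{\lambda x}{t}-Kx(\lambda+K\varrho)\\
&\ge(\lambda q+\delta)\frac\kappa{2R}-\frac74\cdot\frac{\lambda\kappa q}{4R}>0,
\end{align*}
contrary to \eqref{eq:contra}. Letting $\delta\to0$ and then $z\to y$ in \eqref{eq:modulus}, we obtain
\[
\|\nabla u(T,\cdot)\|_{L^\infty}\le K+\frac{\lambda}{\gamma T}\le K+\frac{2e^R}{T}.
\]
It remains to note that $2e^2<15$.
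\end{proof}

\begin{proof}[Proof of Theorems \ref{th:upper} and \ref{th:general}(i)]
Both gradient bounds follow from Lemma~\ref{lem:smoothing} with $J=\osc u_0$ and $K=0$. In particular, smooth solutions of \eqref{eq:scl} with $\alpha=1$ are global.

For the enstrophy, we use the two-stage argument of \cite{AD}: a differential inequality for short times, and smoothing together with the total variation afterwards. Differentiating \eqref{eq:burgers} gives
\begin{equation}\label{eq:balance}
\frac{\mathrm d\E}{\mathrm dt}=-\int_\T(\p_xu^\nu)^3\dd x-2\nu D,\qquad D:=\|\Lambda^{1+\alpha/2}u^\nu\|_{L^2}^2.
\end{equation}
For $\alpha=1$, the embedding $H^{1/6}\subset L^3$ and interpolation bound the integral by $C\E D^{1/2}$. This yields the inequality $\mathrm d\E/\mathrm dt\le C\nu^{-1}\E^2$ of \cite{YP}. If $\E(0)\le1$, then $\E\le2$ on $[0,c\nu]$ for an absolute constant $c>0$. Moreover, $2\osc u_0\le\|\p_xu_0\|_{L^1}\le1$. For $t\ge c\nu$, estimate \eqref{eq:upper} thus gives
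\[
\E(t)\le\|\p_xu^\nu\|_{L^1}\|\p_xu^\nu\|_{L^\infty}\le\frac{15}{c\nu}\,e^{\pi/(8\nu)}.\qedhere
\]
\end{proof}

The next two lemmas share the following setting. We take $n=1$, $f''>0$, and a fixed $u_0\in C^\infty(\T)$, which has zero mean after a translation of $f$. We let $\nu\to0$ along a sequence with $(\alpha-1)/\nu\to\beta\in\R$, and we \emph{assume that each $u^\nu$ is smooth on $[0,T]$}. Then $u^\nu=\p_x\varphi^\nu$, where $\varphi^\nu$ is periodic, starts from a fixed primitive of $u_0$, and solves
\begin{equation}\label{eq:HJ}
\p_t\varphi^\nu+f(u^\nu)+F^\nu=0,\qquad F^\nu:=\nu\Lambda^\alpha\varphi^\nu.
\end{equation}
We write $u$ for the entropy solution of the inviscid problem and $\varphi$ for its potential. Let $\N$ be the set of times $t>0$ at which the space-time superdifferential $D^+\varphi(t,x)\subset\R^2$ has nonempty interior for some $x$. Constants may now depend on $f$, $u_0$, and $T$, but not on $\nu$.

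For the ordinary Laplacian, the convergence of the total flux to the chord is a known way of detecting viscous shocks; see \cite{BD} and \cite[Section 4]{BCS}. Here we derive it from semiconcavity.

\begin{lemma}[The dissipative flux]\label{lem:flux}
We have $\p_xu^\nu\le C$ and $|F^\nu|\le C$ on $[0,T]\times\T$, and $\N\cap(0,T)$ is countable. Let $t\in(0,T)\setminus\N$, $(t_\nu,x_\nu)\to(t,x)$, and $u_\pm:=u(t,x\pm)$. Then every limit point of $(u^\nu,F^\nu)(t_\nu,x_\nu)$ has the form $(v,m(v))$ with $v\in[u_+,u_-]$, where $m=0$ if $u_-=u_+$.
\end{lemma}

\begin{proof}
Let $\mathcal L:=\p_t+f'(u^\nu)\p_x+\nu\Lambda^\alpha$, and let $e$ be a unit vector in the $(t,x)$-plane. Differentiating \eqref{eq:HJ}, we find
\[
\mathcal L\,\p_e\varphi^\nu=0,\qquad\mathcal L\,\p_e^2\varphi^\nu=-f''(u^\nu)(\p_eu^\nu)^2\le0.
\]
At $t=0$, equation \eqref{eq:HJ} expresses these derivatives through the smooth function $u_0$, so they are bounded uniformly in $\nu$. The maximum principle gives $|\p_e\varphi^\nu|\le C$ and $\p_e^2\varphi^\nu\le C$. This proves the first two bounds.

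Let $\psi$ be the uniform limit of a subsequence of $\varphi^\nu$. The inequality
\[
\varphi^\nu(P+Q)\le\varphi^\nu(P)+D\varphi^\nu(P)\cdot Q+C|Q|^2
\]
shows that $\psi$ is semiconcave and that, for $0<t<T$,
\begin{equation}\label{eq:usc}
\text{every limit point of }D\varphi^\nu(t_\nu,x_\nu)\text{ lies in }D^+\psi(t,x).
\end{equation}
In particular, $D\varphi^\nu\to D\psi$ almost everywhere. As $F^\nu\to0$ in distributions, we get $\p_t\psi+f(\p_x\psi)=0$. Thus $\p_x\psi$ is a weak solution with datum $u_0$ and a one-sided Lipschitz bound. By Oleinik's uniqueness theorem \cite[Section 3.4.3]{Evans}, it equals $u$. Hence $\psi=\varphi$, and the whole sequence converges.

Up to a quadratic polynomial, $\varphi$ is concave. The superdifferentials of a concave function at distinct points have disjoint interiors, so $\N\cap(0,T)$ is countable. Next, $D^+\varphi(t,x)$ is the convex hull of the limits of $D\varphi$ along points of differentiability tending to $(t,x)$; see \cite[Theorem 3.3.6]{CS}. The gradient is continuous on its domain, so the equation holds at each such point. The extreme points of $D^+\varphi(t,x)$ therefore lie on the curve $\{(-f(v),v)\}$.

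The one-sided derivatives of $\varphi$ in $x$ are the extreme values of the second coordinate on $D^+\varphi(t,x)$, and they equal $u_\pm$. For $t\notin\N$, it follows that $D^+\varphi(t,x)$ is the segment joining the points $(-f(u_\pm),u_\pm)$. The conclusion now follows from \eqref{eq:usc} and \eqref{eq:HJ}.
\end{proof}

Set $b(s):=\int_0^se^{\beta\sigma}\dd\sigma$ for $s\in[0,\infty]$.

\begin{lemma}[The shock layer]\label{lem:layer}
Let $t\in(0,T)\setminus\N$, let $u(t,\cdot)$ have a shock at $x_0$, and let $(t_\nu,z_\nu)\to(t,x_0)$. Along a subsequence, the limits
\[
U_\pm(s):=\lim_{\nu\to0}u^\nu(t_\nu,z_\nu\pm e^{-s/\nu})
\]
exist for all $s>0$. There is $s_1\in[0,\infty]$ with $b(s_1)\le S$ such that
\[
U_\pm(s)=V_\pm(b(s))\quad\text{for }s<s_1,\qquad U_-(s)=U_+(s)\quad\text{for }s>s_1.
\]
If $u^\nu(t_\nu,z_\nu)=v_*$, then $U_+\le v_*\le U_-$ and $b(s_1)=S$. For $t_\nu=t$ and small $\nu$, such points $z_\nu\to x_0$ exist.
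\end{lemma}

\begin{proof}
We omit the argument $t_\nu$.

\textbf{Step 1.} \emph{Compactness}. The function $u^\nu(x)-Cx$ is nonincreasing. By Helly's theorem, the limits $U_\pm$ exist along a subsequence, $U_-$ is nonincreasing, and $U_+$ is nondecreasing. Every limit point of $u^\nu(z_\nu)$ lies in $[U_+(s),U_-(s)]$, and this interval is contained in $[u_+,u_-]$ by Lemma~\ref{lem:flux}. Call $s>0$ regular if both $U_\pm$ are continuous at $s$. Since $ye^{-s/\nu}=e^{-(s-\nu\log y)/\nu}$, monotonicity and Lemma~\ref{lem:flux} give, for regular $s$ and every $y>0$,
\begin{equation}\label{eq:flat}
u^\nu(z_\nu\pm ye^{-s/\nu})\to U_\pm(s),\qquad F^\nu(z_\nu\pm ye^{-s/\nu})\to m(U_\pm(s)).
\end{equation}

\textbf{Step 2.} \emph{The flux as an integral over scales}. Let $\Phi^\nu(\cdot,\rho):=e^{-\rho\Lambda}F^\nu$ be the Poisson extension of $F^\nu$. Taking Fourier transforms, we find
\begin{equation}\label{eq:kernel}
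\begin{gathered}
(\p_x-i\p_\rho)\Phi^\nu(x,\rho)=\nu\rho^{-\alpha}\int_\R k_\alpha(y)\,u^\nu(x-\rho y)\dd y,\\
k_\alpha(y):=\frac1\pi\int_0^\infty\xi^\alpha e^{-\xi+iy\xi}\dd\xi=\frac{\Gamma(1+\alpha)}{\pi(1-iy)^{1+\alpha}}.
\end{gathered}
\end{equation}
Here $k_\alpha\to k_1$ in $L^1(\R)$, and $\operatorname{Im}k_1(y)=2y/(\pi(1+y^2)^2)$ is odd, with integral $1/\pi$ over $(0,\infty)$. In particular,
\begin{equation}\label{eq:gradPhi}
|\nabla\Phi^\nu(x,\rho)|\le C\nu\rho^{-\alpha}.
\end{equation}
The Fourier series also shows that $|\Phi^\nu(\cdot,1)|\le C\nu$. We integrate the imaginary part of \eqref{eq:kernel} over $\rho\in(e^{-s/\nu},1)$ and substitute $\rho=e^{-\sigma/\nu}$. Then $\rho^{1-\alpha}\to e^{\beta\sigma}$, so \eqref{eq:flat} and dominated convergence yield
\begin{equation}\label{eq:h}
\Phi^\nu(z_\nu,e^{-s/\nu})\to h(s):=\frac1\pi\int_0^se^{\beta\sigma}\big(U_-(\sigma)-U_+(\sigma)\big)\dd\sigma.
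\end{equation}

\textbf{Step 3.} \emph{The limiting equation}. Let $s$ be regular, $r:=e^{-s/\nu}$, and $\tau\in\R$. By \eqref{eq:gradPhi} and \eqref{eq:h}, $\Phi^\nu(z_\nu+\tau r,r)\to h(s)$. On the other hand, $F^\nu$ is bounded, so \eqref{eq:flat} gives
\[
\Phi^\nu(z_\nu+\tau r,r)=\frac1\pi\int_\R\frac{F^\nu(z_\nu+ry)}{1+(y-\tau)^2}\dd y\to\omega\,m(U_+(s))+(1-\omega)\,m(U_-(s)),
\]
with $\omega=\frac12+\frac1\pi\arctan\tau$. As $\tau$ is arbitrary,
\begin{equation}\label{eq:mh}
m(U_-(s))=m(U_+(s))=h(s).
\end{equation}

Let $s_1:=\sup\{s>0:U_-(s)>U_+(s)\}$, with $\sup\emptyset:=0$. Recall that $U_--U_+$ is nonincreasing. For regular $s<s_1$, identity \eqref{eq:mh} therefore forces $h(s)<m_*$ and $U_\pm(s)=a_\pm(h(s))$. By \eqref{eq:h}, $(\Sigma\circ h)'=e^{\beta s}$ almost everywhere on $(0,s_1)$. Hence
\begin{equation}\label{eq:solved}
\Sigma(h(s))=b(s)\qquad\text{for }0\le s\le s_1,
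\end{equation}
understood as a limit if $s=s_1=\infty$. This proves that $b(s_1)\le S$, and that $U_\pm=V_\pm\circ b$ at regular points of $(0,s_1)$. The latter identity extends to all of $(0,s_1)$ because $U_\pm$ are monotone and $V_\pm$ are continuous.

\textbf{Step 4.} \emph{Centered layers}. Suppose that $u^\nu(z_\nu)=v_*$. By \eqref{eq:solved}, it suffices to show that $h(s_1)=m_*$. If $s_1<\infty$, then $U_\pm=v_*$ and $h$ is constant on $(s_1,\infty)$, so this follows from \eqref{eq:mh}. If $s_1=\infty$, then $b(\infty)\le S$ forces $\beta<0$. By \eqref{eq:gradPhi},
\[
|F^\nu(z_\nu)-\Phi^\nu(z_\nu,e^{-s/\nu})|\le\frac{C\nu}{1-\alpha}\,e^{(\alpha-1)s/\nu}.
\]
Lemma~\ref{lem:flux} gives $F^\nu(z_\nu)\to m_*$. Thus $|m_*-h(s)|\le Ce^{\beta s}/|\beta|$, and we let $s\to\infty$.

Finally, there are continuity points $x'<x_0<x''$ of $u(t,\cdot)$, arbitrarily close to $x_0$, with $u(t,x')>v_*>u(t,x'')$. At these points $u^\nu(t,\cdot)\to u(t,\cdot)$ by Lemma~\ref{lem:flux}. The intermediate value theorem provides $z_\nu$.
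\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}(ii)]
Here $\alpha=1$ and $b(s)=s$. The solutions are global, so $\N$ is countable. Fix a positive time $t\notin\N$.

\textbf{Step 1.} \emph{Profile and lower bound}. At a given shock, apply Lemma~\ref{lem:layer} with $u^\nu(t,z_\nu)=v_*$. Then $s_1=S$ and $U_\pm=V_\pm$, the value at $s=S$ being fixed by monotonicity. The limit does not depend on the subsequence, which proves \eqref{eq:profile}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\E(t)\ge\tfrac12e^{s/\nu}\,\big|u^\nu(t,z_\nu-e^{-s/\nu})-u^\nu(t,z_\nu+e^{-s/\nu})\big|^2.
\end{equation}
Since $V_-(s)>V_+(s)$ for $s<S$, we get $\liminf\nu\log(1+\E(t))\ge S(t)$. This is trivial if there are no shocks. Inequality \eqref{eq:nash} with $p=1$ and $q=k$ gives the lower bound in \eqref{eq:sobolev} for $k\ge2$.

\textbf{Step 2.} \emph{No oscillation below the shock width}. Fix $s>S(t)$ and $\varepsilon>0$, and let $r:=e^{-s/\nu}$. We claim that, for small $\nu$,
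\begin{equation}\label{eq:small}
\osc_{[z-r,z+r]}u^\nu(\tau,\cdot)\le\varepsilon\qquad\text{for all }\tau\in[t-\nu,t],\ z\in\T.
\end{equation}
Otherwise, \eqref{eq:small} fails along some sequence $(t_\nu,z_\nu)\to(t,x_0)$. If $u(t,\cdot)$ is continuous at $x_0$, this contradicts Lemma~\ref{lem:flux}. If $x_0$ is a shock, Lemma~\ref{lem:layer} gives $U_-(s)=U_+(s)$ along a subsequence. Since $\p_xu^\nu\le C$, the oscillation is at most $u^\nu(t_\nu,z_\nu-r)-u^\nu(t_\nu,z_\nu+r)+4Cr$, which tends to zero. This proves the claim.

\textbf{Step 3.} \emph{Upper bound}. By \eqref{eq:small}, condition \eqref{eq:JK} holds on $[t-\nu,t]$ with $J=\varepsilon$ and $K=\varepsilon e^{s/\nu}$. Apply Lemma~\ref{lem:smoothing} on time intervals of length $(LKR)^{-1}$, which is less than $\nu/2$ for small $\nu$. We obtain
\[
\sup_{\tau\in[t-\nu/2,t]}\|\p_xu^\nu(\tau,\cdot)\|_{L^\infty}\le B:=K+15KR\,e^{\pi L\varepsilon/(4\nu)},
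\]
and $\nu\log B\to s+\pi L\varepsilon/4$. Let $Y:=\|\p_x^ku^\nu\|_{L^2}^2$. The standard $H^k$ energy estimate and \eqref{eq:nash} with $p=k$, $q=k+1/2$ give
\[
\frac{\mathrm dY}{\mathrm d\tau}\le CBY-c\nu Y^{\frac{2k}{2k-1}}\qquad\text{on }[t-\nu/2,t].
\]
It follows that $Y(t)\le C(B\nu^{-1}+\nu^{-2})^{2k-1}$, whatever the value of $Y(t-\nu/2)$. Letting $\nu\to0$, and then $\varepsilon\to0$ and $s\to S(t)$, completes the proof of \eqref{eq:sobolev}.
\end{proof}

It remains to treat the maximization problem. Away from the origin, our barrier has the form used in \cite{DKSV}. Comparing it with tangent power functions allows any coefficient below the optimal value $2/\pi$.

\begin{proof}[Proof of Theorem \ref{th:transition}]
For $\beta>-8/\pi$, the right-hand side of \eqref{eq:transition} is the solution $s_*$ of $b(s_*)=\pi/8$. Steps 1--3 concern this case.

\textbf{Step 1.} \emph{A stationary barrier}. Fix $s>s_*$, and choose $\lambda<2/\pi$ with $\lambda b(s)>1/4$. For $0\le\theta<\alpha<2$, homogeneity gives
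\[
\Lambda^\alpha(|x|^\theta\sgn x)=c(\theta,\alpha)\,x^{\theta-\alpha},\qquad x>0.
\]
The singular integral formula shows that $c$ is continuous and $c(0,1)=2/\pi$. Fix $\theta_0\in(0,1/4)$ such that $c(\theta,\alpha)>\lambda$ whenever $0\le\theta\le\theta_0$ and $|\alpha-1|\le\theta_0/2$. The last condition holds for small $\nu$.

With $r:=e^{-s/\nu}$, define for $x>r$
\[
W(x):=\lambda\nu\int_r^x\rho^{-\alpha}\dd\rho,\qquad\theta(x):=\frac{xW'(x)}{W(x)}.
\]
Then $\theta>\max\{0,1-\alpha\}$ and $x\theta'=\theta(1-\alpha-\theta)<0$. Moreover, $\theta(r+)=\infty$, while $W(1/8)\to\lambda b(s)$ and $\theta(1/8)\to0$ as $\nu\to0$. For small $\nu$, we thus have $W(1/8)>1/4$ and $\theta(x_1)=\theta_0$ for some $x_1\in(r,1/8)$. We redefine $W(x):=W(x_1)(x/x_1)^{\theta_0}$ on $(0,x_1]$.

The new $W$ is $C^1$ on $(0,\infty)$, and $\theta=xW'/W$ is nonincreasing with values in $(0,\theta_0]$. Hence $\log W$ is concave in $\log x$, so that
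\begin{equation}\label{eq:tangent}
W(y)\le W(x)(y/x)^{\theta(x)}\qquad\text{for all }x,y>0.
\end{equation}
Since $\theta_0>1-\alpha$, we also have
\begin{equation}\label{eq:slope}
W'(x)\le\lambda\nu x^{-\alpha}\qquad\text{for all }x>0.
\end{equation}

\textbf{Step 2.} \emph{Preservation of the barrier}. If $\E(0)\le1$ and $|y-z|=2x$, then $|u_0(y)-u_0(z)|\le\min\{\sqrt{2x},1/2\}$. This is less than $2W(x)$, because $W(1/8)>1/4$, $W$ increases, and $W(x)/\sqrt x$ decreases. So \eqref{eq:modulus} holds strictly at $t=0$.

On compact subintervals of its lifespan, $u^\nu$ is bounded in $H^1\subset C^{1/2}$. Since $\theta_0<1/2$, equality in \eqref{eq:modulus} cannot occur near the diagonal. If the strict inequality ever fails, there are therefore a first time of equality and a contact pair at distance $2x\in(0,1/2]$. By \eqref{eq:tangent}, Lemma~\ref{lem:contact} applies to the odd function $y\mapsto W(x)|y/x|^{\theta(x)}\sgn y$. It gives
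\[
0\le2W(x)\big(W'(x)-\nu\,c(\theta(x),\alpha)\,x^{-\alpha}\big),
\]
which contradicts \eqref{eq:slope}. Thus \eqref{eq:modulus} persists. Using \eqref{eq:tangent} at $x=x_1$, we obtain
\[
[u^\nu(t,\cdot)]_{C^{\theta_0}}\le N:=Ce^{\theta_0s/\nu}
\]
throughout the lifespan, with $C$ independent of $\nu$ and $u_0$.

\textbf{Step 3.} \emph{From the H\"older norm to the enstrophy}. Let $g$ be the Hardy--Littlewood maximal function of $\Lambda^{(3-\theta_0)/2}u^\nu$. The Littlewood--Paley pieces of $\p_xu^\nu$ satisfy
\[
|\Delta_j\p_xu^\nu|\lesssim\min\big\{2^{j(1-\theta_0)}N,\ 2^{-j(1-\theta_0)/2}g\big\}.
\]
Summing over $j$ as in Hedberg's argument \cite{Hed}, we get $|\p_xu^\nu|\lesssim N^{1/3}g^{2/3}$. Hence, with $\mu:=(1-\theta_0)/\alpha\in(0,1)$,
\[
\int_\T|\p_xu^\nu|^3\dd x\lesssim N\|\Lambda^{(3-\theta_0)/2}u^\nu\|_{L^2}^2\le N\E^{1-\mu}D^\mu.
\]
By \eqref{eq:nash}, $D\gtrsim\E^{1+\alpha}$. Therefore \eqref{eq:balance} implies
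\[
\frac{\mathrm d\E}{\mathrm dt}\le D\,\big(CN\E^{-(\alpha-1+\theta_0)}-2\nu\big),
\]
and so $\E\le\max\{1,(CN/\nu)^{1/(\alpha-1+\theta_0)}\}$ at all times. All solutions with $\E(0)\le1$ are thus global, and $\limsup\nu\log\M\le s$. Letting $s\to s_*$ proves the upper bound in (i).

\textbf{Step 4.} \emph{Nearly optimal data}. Consider the periodic triangular wave equal to $-x$ on $[-1/4,1/4]$ and to $x-1/2$ on $[1/4,3/4]$. Let $u_0$ be its convolution with an even, nonnegative mollifier supported in $(-\delta,\delta)$, where $\delta$ is small. Then $u_0$ is odd and $|u_0'|\le1$. It is convex on $[0,1/2]$ and equals $x-1/2$ on $[1/4+\delta,1/2]$.

Let $t\ge t_\delta:=(1+4\delta)/(1-4\delta)$ and $x\in(0,1/2)$. The primitive of $u_0$ is even and periodic, so the Hopf--Lax formula at $(t,x)$ has a minimizer $y\in[0,1/2]$. It satisfies $x=y+tu_0(y)$. By convexity, $y+tu_0(y)\le0$ on $[0,1/4+\delta]$, so $y>1/4+\delta$. Hence $u(t,x)=(x-1/2)/(1+t)$. By oddness, there is a shock at the origin with
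\[
S=\frac{\pi}{4(1+t)}.
\]
Fix $t\in(t_\delta,t_\delta+\delta)\setminus\N$. Then $t<2$ and $S<\pi/8$, and $S\to\pi/8$ as $\delta\to0$.

\textbf{Step 5.} \emph{Lower bound and blow-up}. Suppose that the solutions with this datum are smooth on $[0,2]$ along a sequence $\nu\to0$. Lemma~\ref{lem:layer}, with $u^\nu(t,z_\nu)=v_*$, yields a subsequence and $s_1\in[0,\infty]$ with $b(s_1)=S$.

In case (i), this applies to every sequence, by Step 3. For $s<b^{-1}(S)$ we have $U_-(s)>U_+(s)$, so \eqref{eq:CS} gives $\liminf\nu\log\M\ge b^{-1}(S)$. Letting $\delta\to0$ proves \eqref{eq:transition}.

In case (ii), $b(\infty)=1/|\beta|<\pi/8$. Choose $\delta$ so small that $S>b(\infty)$. Then $b(s_1)=S$ is impossible, so no such sequence exists. For all small $\nu$, the solution therefore blows up no later than $t=2$.
\end{proof}

\begin{remark}[Optimality]
The data of Step 4 have $\osc u_0\le1/2$ and produce jumps arbitrarily close to $1/2$. By Theorem~\ref{th:rate}, the constant $\pi/4$ in \eqref{eq:upper} cannot be lowered, and \eqref{eq:KNS} fails for every $C<\pi/2$. We make no claim about the optimal subexponential prefactors or about the borderline value $\beta=-8/\pi$.
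\end{remark}

\end{document}
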